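\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\Z}{\mathcal Z}
\newcommand{\hf}{\tfrac12}
\newcommand{\qt}{\tfrac14}
\newcommand{\eps}{\varepsilon}
\newcommand{\mi}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Zeta functions for the Riemann zeros\\ from one Cauchy integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The meromorphic continuation, polar parts and special values of Voros's Zeta functions over the Riemann zeros are derived from one Cauchy integral of $\zeta'/\zeta$, followed by Taylor's formula. The proof needs no Stirling expansion, no continuation of Mellin transforms, no explicit formula and no theory of regularized products.
\end{abstract}

\section{Introduction}

This note gives a short proof of the main results of Voros \cite{V1} on Dirichlet series over the nontrivial zeros of $\zeta$. Write those zeros, with multiplicities, as $\rho=\hf\pm\mi\tau_k$ with $\Re\tau_k>0$, $k=1,2,\ldots$ The principal series is
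\begin{equation}\label{Zv}
\Z(\sigma,v)=\sum_{k\ge1}(\tau_k^2+v)^{-\sigma}\qquad(\Re\sigma>\hf),
\end{equation}
and it has two companions,
\begin{equation}\label{others}
\mathfrak Z(\sigma,a)=\sum_{k\ge1}(\tau_k+a)^{-2\sigma}\quad(\Re\sigma>\hf),\qquad
\xi(s,x)=(2\pi)^s\sum_\rho(x-\rho)^{-s}\quad(\Re s>1).
\end{equation}
We allow any complex $v,a,x$ for which no base vanishes. Powers are principal, except that finitely many terms may be given any determination. The $\tau_k$ are not assumed real.

Ref.~\cite{V1} has no numbered theorem. We take its main theorem to comprise the meromorphic continuation of these three series to the whole plane, their polar parts, their special values, and the integral representations of $\Z(\sigma,0)$. The full statement is assembled in Sec.~6.

\medskip

Earlier proofs are of two kinds. The first relies on summation formulae linking zeros and primes. It goes back to Guinand \cite{G}, Delsarte \cite{Dl} and Chakravarty \cite{Ch} for $v=0$; see \cite{AR,Co} for recent treatments. Deninger \cite{Dn} obtained an identity of this type for $\xi(s,x)$ when $\Re x>1$ (see also \cite{SS}).

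The second kind starts from a Mellin transform that converges only in a strip. In \cite{V1} the transform of $\log\Xi$ is continued by means of Stirling's series and repeated integrations by parts, and a further argument is devoted to $v=0$. The shortest complete route known to us is that of \cite{V2}. It treats $\xi(s,x)$ for $x\notin(-\infty,1]$, reaches $v=0$ through the boundary values $x=\hf\pm\mi0$, expands in powers of $v$, and takes the derivatives at $0$ from two zeta-regularized factorizations. Its first step is proved in detail, for a large class of functions, by Friedman, Jorgenson and Smajlovi\'c \cite{FJS}. The monograph \cite{V3} develops this route and, to our recollection, adds a contour derivation of that step.

Separately, Fucci, Piorkowski and Stanfill \cite{FPS} justify the keyhole-contour formula for the zeros of a general entire function. They then continue the integral by subtracting an asymptotic expansion.

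\medskip

{\sl We apply the keyhole formula to the meromorphic function $\zeta$ itself, based directly at the point $\hf$, with a cut that misses the pole. The integral then converges for every exponent, so nothing remains to be continued.}

The ingredients are not new. Counting the trivial zeros and the pole along with the $\rho$ is the idea of \cite{Dn,V1}. The tilted ray and the binomial expansion occur in \cite{V1}. Sec.~2.1 is a variant of \cite[Sec.~2]{FPS}, and termwise integration of $\zeta'/\zeta$ goes back to von Mangoldt \cite[ch.~3]{E}. Our contribution is an arrangement in which two elementary identities, both proved below, replace the rest of the machinery.

Sec.~2 proves the two identities. The first settles $v=0$ (Sec.~3). The second transfers the results to all $v$ (Sec.~4) and to the companion series (Sec.~5). Sec.~6 collects the results and lists the steps saved.

\medskip

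We quote only the following textbook facts. Here $B_n$, $B_n(\cdot)$, $E_n$ are the Bernoulli numbers, Bernoulli polynomials and Euler numbers, $\gamma$ is Euler's constant, and $\psi=\Gamma'/\Gamma$.

(a) {\sl Hadamard's theorem.} If $G$ is entire of order $\le1$, with $G(0)\ne0$ and zeros $-w$, then $\sum|w|^{-1-\delta}<\infty$ for all $\delta>0$, and $G(t)=\e^{A+Bt}\prod(1+t/w)\,\e^{-t/w}$.

(b) {\sl The function $\zeta$} \cite{T,E}. Both $(x-1)\zeta(x)$ and
\[
\Xi(x)=x(x-1)\pi^{-x/2}\Gamma(x/2)\zeta(x)=\Xi(1-x)
\]
are entire of order $1$, with $\Xi(0)=1$ and $\Xi(\hf)>0$. The zeros of $\Xi$ are the $\rho$, and $\zeta$ also has simple zeros at $-2,-4,\ldots$ One has $|\Im\tau_k|\le\hf$ and $\Re\tau_k>14$, so $|\arg\tau_k|<\pi/8$. For $\Re x\ge2$,
\[
-\frac{\zeta'}{\zeta}(x)=\sum_{n\ge2}\Lambda(n)n^{-x}=O(2^{-\Re x}),
\]
and $\zeta(x)\to1$ as $\Re x\to+\infty$. By (a) and symmetry,
\begin{equation}\label{prod}
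\Xi(\hf+t)=\Xi(\hf)\prod_k(1+t^2/\tau_k^2).
\end{equation}

(c) {\sl The Hurwitz function} $\zeta(s,u)=\sum_{k\ge0}(k+u)^{-s}$, $u>0$ \cite[\S\S24.4, 25.11]{DLMF}. The difference $\zeta(s,u)-1/(s-1)$ is entire and equals $-\psi(u)$ at $s=1$. For integers $n\ge0$,
\[
\zeta(-n,u)=-\frac{B_{n+1}(u)}{n+1},\qquad
\partial_s\zeta(0,u)=\log\Gamma(u)-\hf\log2\pi,
\]
and for $n\ge2$, $(\log\Gamma)^{(n)}(u)=(-1)^n(n-1)!\,\zeta(n,u)$. Finally,
\[
B_{2m}(\qt)=-2^{-2m}(1-2^{1-2m})B_{2m},\qquad
B_{2m+1}(\qt)=-(2m+1)\,4^{-2m-1}E_{2m}.
\]

\section{General Zeta functions: two identities}

\subsection{Summation over all zeros and poles}

Let $F$ be a quotient of two entire functions of order $\le1$, finite and nonzero at $t=0$. Denote its zeros and poles by $t=-w$, with multiplicities $\nu_w$ (negative at the poles). By (a),
\begin{equation}\label{pf}
R(t):=\frac{F'}{F}(t)=R(0)+\sum_w\nu_w\Bigl[\frac1{t+w}-\frac1w\Bigr].
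\end{equation}
Suppose that a ray $L=\e^{\mi\theta}[0,\infty)$ has two properties:

(i) some open sector around $L$ contains no zero or pole of $F$;

(ii) $R(t)=O(|t|^{-N})$ along $L$, for every $N$.

\noindent In this subsection, powers are defined with arguments in $(\theta-\pi,\theta+\pi)$. Fix $0<r<\min|w|$, let $\Omega$ be the region $|t|>r$ cut along $L$, and let $C$ be its positively oriented boundary. Thus $C$ consists of the two banks of the cut and the circle $|t|=r$, run clockwise.

{\sl Then the function
\begin{equation}\label{H}
H(s):=\frac1{2\pi\mi}\int_C(-t)^{-s}R(t)\dd t
\end{equation}
is entire, and $H(s)=\sum_w\nu_w\,w^{-s}$ for $\Re s>1$.}

Indeed, $H$ is entire by (ii). Let $\Re s>2$, and integrate (\ref{pf}) term by term. Close $C$ by a large circle, whose contribution tends to $0$ for each term. Cauchy's formula then gives $w^{-s}$ for the bracket and $0$ for the constant $R(0)$.

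To justify the interchange, note that by (i) and the choice of $r$ we have $|t+w|\ge\kappa|w|$ on $C$, with $\kappa>0$ independent of $w$. So the bracket, which equals $-t/[w(t+w)]$, has modulus at most $|t|/(\kappa|w|^2)$. Now $\sum|\nu_w||w|^{-2}$ converges, and $|t|^{1-\Re s}$ is integrable on $C$. This proves the identity for $\Re s>2$, hence by analyticity for $\Re s>1$. In particular $H$ does not depend on $r$.

\medskip

Two consequences are read off the contour. When $s$ is an integer, the banks cancel and only the residue at $t=0$ remains:
\begin{equation}\label{Hint}
H(-n)=0\quad(n\ge0),\qquad
H(n)=\frac{(-1)^{n-1}}{(n-1)!}R^{(n-1)}(0)\quad(n\ge1).
\end{equation}
When $\Re s<1$, we may let $r\to0$. Since $(-t)^{-s}=\e^{\pm\mi\pi s}t^{-s}$ on the two banks,
\begin{equation}\label{Hray}
H(s)=\frac{\sin\pi s}{\pi}\int_L t^{-s}R(t)\dd t\quad(\Re s<1),
\qquad H'(0)=\int_LR(t)\dd t .
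\end{equation}

\subsection{Shifted Zeta functions}

Let $x_k\ne0$ satisfy $|\arg x_k|\le3\pi/4$, and suppose that $Z(s)=\sum x_k^{-s}$ converges absolutely for $\Re s>\mu>0$ and extends meromorphically to $\mathbb C$. Let $c\in\mathbb C$, with all $x_k+c\ne0$.

{\sl Then, for every integer $M\ge0$,
\begin{equation}\label{shift}
\sum_k(x_k+c)^{-s}=\sum_{\ell=0}^M\binom{-s}{\ell}c^\ell Z(s+\ell)+Q_M(s),
\end{equation}
where $Q_M$ is holomorphic for $\Re s>\mu-M-1$ and vanishes at those of the points $0,-1,\ldots,-M$ that lie in this half-plane. In particular, the left side extends meromorphically to $\mathbb C$.}

Indeed, $Q_M=\sum_kq_k$, with the entire functions
\begin{equation}\label{qk}
q_k(s)=(x_k+c)^{-s}-\sum_{\ell=0}^M\binom{-s}{\ell}c^\ell x_k^{-s-\ell}.
\end{equation}
Taylor's formula for $(1+c/x_k)^{-s}$ gives $q_k(s)=O(|x_k|^{-\Re s-M-1})$ as $k\to\infty$, locally uniformly in $s$. The binomial theorem gives $q_k(-n)=0$ for $0\le n\le M$.

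\section{The Zeta function $\Z(\sigma)=\Z(\sigma,0)$}

\subsection{Continuation formulae}

Take $F(t)=\zeta(\hf+t)$ and $0<|\theta|\le\pi/4$. Conditions (i) and (ii) hold by (b). Below, upper signs refer to $\theta>0$ and lower signs to $\theta<0$. The points $w$ are of three types:
\begin{itemize}
\item The nontrivial zeros give $w=\mi\tau_k$ and $w=-\mi\tau_k$, with principal arguments. They contribute
\begin{equation}\label{D}
D(s):=\sum_\rho(\hf-\rho)^{-s}=2\cos(\pi s/2)\,\Z(s/2).
\end{equation}
\item The trivial zeros give $w=2k+\hf$, $k\ge1$. They contribute
\[
\mathbf Z(s):=2^{-s}\zeta(s,\qt)-2^s.
\]
\item The pole gives $w=-\hf$, of argument $\pm\pi$. It contributes $-2^s\e^{\mp\mi\pi s}$.
\end{itemize}
Sec.~2.1 therefore yields
\begin{equation}\label{main}
\boxed{\;D(s)=H(s)+2^s(1+\e^{\mp\mi\pi s})-2^{-s}\zeta(s,\qt),\qquad H\text{ entire}.\;}
\end{equation}
{\sl This continues $D$, and hence $\Z$, to the whole plane.}

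Inserting (\ref{Hray}) gives the integral representation of \cite{V1}, for $\Re\sigma<\hf$:
\begin{equation}\label{ZC}
\Z(\sigma)=\frac{2^{2\sigma}\e^{\mp2\pi\mi\sigma}-\mathbf Z(2\sigma)}{2\cos\pi\sigma}
+\frac{\sin\pi\sigma}{\pi}J_\pm(\sigma),\qquad
J_\pm(\sigma)=\int_Lt^{-2\sigma}\frac{\zeta'}{\zeta}(\hf+t)\dd t .
\end{equation}
It has two real forms. First, the rays can be moved to the positive half-line, indented above or below $t=\hf$. The half-residues cancel in the mean of the two formulae, so for $\Re\sigma<\hf$
\begin{equation}\label{ZR1}
\Z(\sigma)=\frac{2^{2\sigma}\cos2\pi\sigma-\mathbf Z(2\sigma)}{2\cos\pi\sigma}
+\frac{\sin\pi\sigma}{\pi}\;\mathrm{p.v.}\!\int_0^\infty t^{-2\sigma}\frac{\zeta'}{\zeta}(\hf+t)\dd t .
\end{equation}
Second, for $0<\Re s<1$, Cauchy's formula on $C$ with $r\to0$ gives
\[
2^s\e^{\mp\mi\pi s}=\frac{\sin\pi s}{\pi}\int_L\frac{t^{-s}\dd t}{t-\hf}.
\]
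Absorbing this term into the integral removes the pole, and $L$ can be rotated onto the real axis. Thus, for $0<\Re\sigma<\hf$,
\begin{equation}\label{ZR2}
\Z(\sigma)=-\frac{\mathbf Z(2\sigma)}{2\cos\pi\sigma}
+\frac{\sin\pi\sigma}{\pi}\int_0^\infty t^{-2\sigma}\Bigl[\frac{\zeta'}{\zeta}(\hf+t)+\frac1{t-\hf}\Bigr]\dd t .
\end{equation}

\subsection{Poles and values for $\Re\sigma<1$}

By (\ref{main}), the only pole of $D$ is $s=1$. The equation $\Xi'(\hf)=0$ reads
\[
H(1)=\frac{\zeta'}{\zeta}(\hf)=\hf\log\pi-\hf\psi(\qt).
\]
Together with (\ref{Hint}) and (c), this gives
\begin{align}
D(1+\eps)&=-\frac1{2\eps}+\hf\log2\pi+O(\eps),\label{D1}\\
D(-n)&=(\hf)^n+(-\hf)^n+\frac{2^n}{n+1}B_{n+1}(\qt)\qquad(n\ge0).\label{Dn}
\end{align}
The set $\{\tau_k\}$ is stable under conjugation, so $D'(0)$ is real. By (\ref{Hray}), $\Re H'(0)=-\log|\zeta(\hf)|$. Differentiating (\ref{main}) at $0$ and taking real parts,
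\begin{equation}\label{D0}
D'(0)=-\log|\zeta(\hf)|+\tfrac94\log2-\log\Gamma(\qt)+\hf\log2\pi
=\qt\log8\pi-\log\Xi(\hf).
\end{equation}

It remains to divide $D(2\sigma)$ by $2\cos\pi\sigma$. Poles can occur only at $\sigma=\hf-m$ with $m\ge0$, since the series converges for $\Re\sigma>\hf$. At $\sigma=\hf-m+\eps$ the divisor is $(-1)^{m+1}2\pi\eps+O(\eps^3)$. Using the values of $B_n(\qt)$ from (c), we obtain
\begin{align}
\Z(\hf+\eps)&=\frac1{8\pi\eps^2}-\frac{\log2\pi}{4\pi\eps}+O(1),\label{P0}\\
\Z(\hf-m+\eps)&=\frac{\mathcal R_m}{\eps}+O(1),\qquad
\mathcal R_m=\frac{(-1)^m}{8\pi m}(1-2^{1-2m})B_{2m}\quad(m\ge1),\label{Pm}\\
\Z(-m)&=(-\qt)^m\bigl(1-\tfrac18E_{2m}\bigr)\quad(m\ge0),\label{Tm}\\
\Z'(0)&=D'(0)=\qt\log8\pi-\log\Xi(\hf).\label{Z0}
\end{align}

The asymptotic formula of \cite{V1} also follows. For fixed $N\ge3$, (b) gives on $L$
\[
\frac{\zeta'}{\zeta}(\hf+t)=-\sum_{2\le n<N}\Lambda(n)n^{-1/2-t}+O(N^{-\Re t}).
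\]
For real $\sigma\le0$, the error term contributes $O\bigl(\Gamma(1-2\sigma)(\cos\theta\log N)^{2\sigma-1}\bigr)$ to $J_\pm$. Since $J_\pm$ does not depend on $|\theta|$, we may take $\cos\theta\log N>\log(N-1)$. Hence
\begin{equation}\label{As}
J_\pm(\sigma)\sim-\Gamma(1-2\sigma)\sum_{n\ge2}\Lambda(n)n^{-1/2}(\log n)^{2\sigma-1}
\qquad(\sigma\to-\infty).
\end{equation}

\subsection{Values for $\Re\sigma>\hf$}

Let $\beta(s)=\sum_{k\ge0}(-1)^k(2k+1)^{-s}$, so that
\[
2^{-s}\zeta(s,\qt)=\hf\bigl[(2^s-1)\zeta(s)+2^s\beta(s)\bigr].
\]
For $m\ge1$, put $s=2m$ in (\ref{main}) and use (\ref{Hint}):
\begin{equation}\label{Zm}
\Z(m)=(-1)^m\Bigl\{2^{2m}-\frac{(\log|\zeta|)^{(2m)}(\hf)}{2\,(2m-1)!}
-\qt\bigl[(2^{2m}-1)\zeta(2m)+2^{2m}\beta(2m)\bigr]\Bigr\}.
\end{equation}
At $s=2m+1$, where $D$ vanishes, the same formula gives
\[
(\log|\zeta|)^{(2m+1)}(\hf)=\hf(2m)!\,\bigl[(2^{2m+1}-1)\zeta(2m+1)+2^{2m+1}\beta(2m+1)\bigr].
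\]

Remark. Sec.~3.1 carries over to any other $L$-function that has symmetric nontrivial zeros and meets the hypotheses of Sec.~2.1, as outlined in \cite[Sec.~5.5]{V1}. One changes $\mathbf Z$ and weights the pole term by its order. For $\beta$ there is no pole term, and $\mathbf Z(s)$ becomes $2^{-s}\zeta(s,\tfrac34)$.

\section{The family $\Z(\sigma,v)$}

\subsection{Poles and values for $\Re\sigma<1$}

Apply (\ref{shift}) with $x_k=\tau_k^2$, $\mu=\hf$ and $M=m$:
\begin{equation}\label{shv}
\Z(\sigma,v)=\sum_{\ell=0}^m\binom{-\sigma}{\ell}v^\ell\,\Z(\sigma+\ell)+Q_m(\sigma)
\qquad(\Re\sigma>-m-\hf).
\end{equation}
Thus $\Z(\sigma,v)$ is meromorphic in $\mathbb C$, with poles only at $\hf,-\hf,-\tfrac32,\ldots$

At $\sigma=\hf-m+\eps$, the term $\ell=m$ carries the double pole (\ref{P0}), with the coefficient
\[
\binom{m-\frac12-\eps}{m}=\binom{m-\frac12}{m}\Bigl[1-2\eps\sum_{j=1}^m\frac1{2j-1}+O(\eps^2)\Bigr].
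\]
The terms $\ell=m-j$, $j\ge1$, carry the simple poles (\ref{Pm}). Therefore
\begin{align}
\Z(\hf-m+\eps,v)&=\binom{m-\frac12}{m}\frac{v^m}{8\pi\eps^2}+\frac{\mathcal R_m(v)}{\eps}+O(1),\label{Pv}\\
\mathcal R_m(v)&=-\binom{m-\frac12}{m}\frac{v^m}{4\pi}\Bigl[\log2\pi+\sum_{j=1}^m\frac1{2j-1}\Bigr]
+\sum_{j=1}^m\binom{m-\frac12}{m-j}\mathcal R_j\,v^{m-j}.\label{Rv}
\end{align}
At $\sigma=-m$ the remainder vanishes, so (\ref{Tm}) gives
\begin{equation}\label{Tv}
\Z(-m,v)=(v-\qt)^m-\tfrac18\sum_{j=0}^m\binom mj(-\qt)^jE_{2j}\,v^{m-j}.
\end{equation}
Finally, for $m=0$, (\ref{qk}) gives $Q_0'(0)=-\sum_k\log(1+v/\tau_k^2)$. By (\ref{prod}) and (\ref{Z0}),
\begin{equation}\label{Dv}
\partial_\sigma\Z(0,v)=\qt\log8\pi-\log\Xi(\hf\pm v^{1/2}).
\end{equation}
The branch of $\log\Xi$ is fixed by the determinations chosen in (\ref{Zv}). It is the real one for real $v>-\tau_1^2$ and principal powers.

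\subsection{Values for $\Re\sigma>\hf$}

Differentiating the logarithm of (\ref{prod}) with respect to $v=t^2$ gives
\begin{equation}\label{Znv}
\Z(n,v)=\frac{(-1)^{n-1}}{(n-1)!}\,\frac{\mathrm d^n}{\mathrm dv^n}\log\Xi(\hf\pm v^{1/2})\qquad(n\ge1).
\end{equation}

For $v=\qt$ this has a classical reduction, due to Matsuoka, Lehmer and Matiyasevich (see \cite[Sec.~3.3]{V1}), which we include for completeness. Put $\mathscr Z_n=\sum_\rho\rho^{-n}$, with $\rho$ and $1-\rho$ paired. We have $\tau_k^2+\qt=\rho(1-\rho)$ and the partial fraction expansion
\[
\frac1{\rho^m(1-\rho)^m}=\sum_{\ell=0}^{m-1}\binom{m+\ell-1}{\ell}\bigl[\rho^{\ell-m}+(1-\rho)^{\ell-m}\bigr].
\]
Summing over $k$,
\begin{equation}\label{Zq}
\Z(m,\qt)=\sum_{\ell=0}^{m-1}\binom{m+\ell-1}{\ell}\mathscr Z_{m-\ell}.
\end{equation}
By (\ref{prod}), $\log\Xi(x)=-\sum_{n\ge1}\mathscr Z_nx^n/n$ near $x=0$. On the other hand,
\[
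\Xi(x)=(1-x)\pi^{-x/2}\Gamma(1+\tfrac x2)\,[-2\zeta(x)]
=(1-x)\pi^{(x-1)/2}\Gamma(\tfrac{1-x}2)\,[-x\zeta(1-x)].
\]
Define $\gamma^{\rm c}_n$ by $\log[-x\zeta(1-x)]=-\sum_{n\ge1}\gamma^{\rm c}_{n-1}x^n/(n-1)!$. Comparing Taylor coefficients of the logarithms with the help of (c), we get $\mathscr Z_1=1+\hf\gamma-\hf\log4\pi$ and, for $n\ge2$,
\begin{equation}\label{Zrho}
\mathscr Z_n=1-(-2)^{-n}\zeta(n)-\frac{(\log|\zeta|)^{(n)}(0)}{(n-1)!}
=1-(1-2^{-n})\zeta(n)+\frac{n\,\gamma^{\rm c}_{n-1}}{(n-1)!}.
\end{equation}

\section{The companion families}

\subsection{The function $\mathfrak Z(\sigma,a)$}

Apply (\ref{shift}) with $x_k=\tau_k$, $s=2\sigma$, $\mu=1$ and $M=n$:
\[
\mathfrak Z(\sigma,a)=\sum_{\ell=0}^n\binom{-2\sigma}{\ell}a^\ell\,\Z(\sigma+\hf\ell)+Q_n(2\sigma)
\qquad(\Re\sigma>-\hf n).
\]
Poles can occur only at the points $\hf(1-n)$, $n\ge0$. The case $n=0$ shows that the polar part at $\hf$ is again (\ref{P0}).

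For $n\ge1$ and $\sigma=\hf(1-n)+\eps$, the double pole occurs in the term $\ell=n$. Its coefficient $\binom{n-1-2\eps}{n}$ is $-2\eps/n+O(\eps^2)$. So the pole is at most simple, with residue
\begin{equation}\label{rn}
r_n(a)=-\frac{a^n}{4\pi n}+\sum_{0<2m\le n}\binom{n-1}{2m-1}\mathcal R_m\,a^{n-2m}.
\end{equation}
For $n=1$, since $Q_1(0)=0$, we also get the finite part:
\begin{equation}\label{FP}
\mathfrak Z(\eps,a)=-\frac a{4\pi\eps}+\frac78+\frac{\log2\pi}{2\pi}\,a+O(\eps).
\end{equation}

\subsection{The function $\xi(s,x)$}

Put $x=\hf+y$, and apply (\ref{shift}) to the sequence $\{\pm\mi\tau_k\}$, whose Zeta function is $D$:
\begin{equation}\label{shx}
(2\pi)^{-s}\xi(s,x)=\sum_{\ell=0}^n\binom{-s}{\ell}y^\ell D(s+\ell)+Q_n(s)\qquad(\Re s>-n).
\end{equation}
For $\ell\ge1$, the binomial coefficient vanishes at the pole of $D(s+\ell)$. Hence the only pole of $\xi$ is $s=1$; it is simple, with residue $-\pi$.

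At $s=1-n$ with $n\ge1$, the term $\ell=n$ tends to $y^n/2n$ by (\ref{D1}). Then (\ref{Dn}) and the addition formula $B_n(\qt+\hf y)=\sum_j\binom njB_j(\qt)(\hf y)^{n-j}$ give
\begin{align}
(2\pi)^{n-1}\xi(1-n,x)&=\frac{y^n}{2n}+\sum_{j=0}^{n-1}\binom{n-1}{j}D(-j)\,y^{n-1-j}\notag\\
&=x^{n-1}+(x-1)^{n-1}+\frac{2^{n-1}}{n}B_n(\hf x).\label{Tx}
\end{align}
The first line is the trace identity of \cite[Sec.~6.2]{V1}, because $D(-2m)=2(-1)^m\Z(-m)$ and $D(1-2m)=2\pi(-1)^{m+1}\mathcal R_m$. (The Bernoulli form printed in the arXiv version of \cite{V1} lacks the factor $1/n$.)

Next take $n=1$ in (\ref{shx}). By (\ref{D1}), the term $\ell=1$ is $\hf y-\hf sy\log2\pi+O(s^2)$. Pairing $\pm\mi\tau_k$ in (\ref{qk}) gives $Q_1'(0)=-\sum_k\log(1+y^2/\tau_k^2)$. With $D(0)=\tfrac74$, (\ref{D0}) and (\ref{prod}), we find
\begin{equation}\label{Dx}
\partial_s\xi(0,x)=\log\bigl[2^{1/2}(2\pi)^2\bigr]-\log\Xi(x),
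\end{equation}
the branch again being fixed by the chosen determinations. Lastly, (\ref{prod}) gives
\begin{equation}\label{Nx}
\xi(n,x)=(2\pi)^n\frac{(-1)^{n-1}}{(n-1)!}(\log\Xi)^{(n)}(x)\qquad(n\ge2).
\end{equation}

\section{Recapitulation}

We have proved the following, and Table~1 displays the two cases emphasized in \cite{V1}.

\medskip\noindent{\bf Theorem} (Voros). {\sl The series (\ref{Zv}) and (\ref{others}) extend to meromorphic functions on $\mathbb C$.
\begin{enumerate}
\item The poles of $\Z(\sigma,v)$ are the points $\hf-m$, $m\ge0$, with polar parts (\ref{Pv}), (\ref{Rv}). All are double if $v\ne0$; if $v=0$, only $\sigma=\hf$ is double. The values at the integers are (\ref{Tv}) and (\ref{Znv}), and the derivative at $0$ is (\ref{Dv}).
\item The function $\Z(\sigma,0)$ has the representations (\ref{ZC})--(\ref{ZR2}), and the integral in (\ref{ZC}) obeys (\ref{As}).
\item The function $\mathfrak Z(\sigma,a)$ has the polar part (\ref{P0}) at $\hf$. Its other poles are simple and lie among the points $\hf(1-n)$, $n\ge1$, with residues (\ref{rn}). Its expansion at $0$ is (\ref{FP}).
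\item The function $\xi(s,x)$ has one pole, at $s=1$, simple and of residue $-\pi$. Its special values are (\ref{Tx})--(\ref{Nx}).
\end{enumerate}}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{cccc}
\hline
$\sigma$ & $v=\qt$ & $v=0$ & eqs.\\
\hline
$-m$ & $-2^{-2m-3}\sum_{j=0}^m(-1)^j\binom mjE_{2j}$ & $(-\qt)^m(1-\tfrac18E_{2m})$ & (\ref{Tv})\\
$\hf-m+\eps$ & $\binom{m-1/2}{m}\frac{4^{-m}}{8\pi\eps^2}+\frac{\mathcal R_m(1/4)}{\eps}$ & $\frac{(-1)^m(1-2^{1-2m})B_{2m}}{8\pi m\,\eps}$ & (\ref{Pv}), (\ref{Pm})\\
$0$ & $7/8$ & $7/8$ & (\ref{Tv})\\
{\sl derivative at $0$} & $\qt\log8\pi$ & $\log\frac{2^{11/4}\pi^{1/2}}{\Gamma(1/4)\,|\zeta(1/2)|}$ & (\ref{Dv}), (\ref{D0})\\
$\hf+\eps$ & $\frac1{8\pi\eps^2}-\frac{\log2\pi}{4\pi\eps}$ & $\frac1{8\pi\eps^2}-\frac{\log2\pi}{4\pi\eps}$ & (\ref{Pv})\\
$m$ & $\sum_{\ell=0}^{m-1}\binom{m+\ell-1}{\ell}\mathscr Z_{m-\ell}$ & see (\ref{Zm}) & (\ref{Zq}), (\ref{Zrho})\\
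\hline
\end{tabular}
\caption{Special values and polar parts of $\Z(\sigma,v)$. Here $m\ge1$, and the rows with $\eps$ omit $O(1)$.}
\end{table}

The simplification is one of economy. Compared with \cite{V1} and with the shorter route of \cite{V2,FJS}, these steps have disappeared:
\begin{itemize}
\item the Stirling expansions, and the continuation of Mellin transforms from strip to strip, since (\ref{H}) is entire as it stands;
\item the separate arguments for positive and negative integers at $v=0$, both covered by the residue (\ref{Hint});
\item the passage to the boundary values $x=\hf\pm\mi0$;
\item the zeta-regularized factorizations, replaced by differentiating (\ref{qk}) at $0$;
\item the convergence condition $|v|<\tau_1^2$ on the binomial series, since (\ref{shift}) is a finite sum.
\end{itemize}
Unlike the proofs by summation formulae, this one also needs no explicit formula, and no estimate for $\zeta'/\zeta$ high in the critical strip.

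\end{document}
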